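# Perfectly Secure Message Transmission on Arbitrary Directed Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A sender must deliver a secret to a receiver through a synchronous network of one-way links, some of whose nodes are controlled by an adversary. The transmission is *perfectly secure* if the receiver never errs and the adversary learns nothing. Exact conditions were known for undirected networks and for networks made of disjoint paths. We give a necessary and sufficient condition for every directed network and every family of corruptible sets. It is a connectivity property of a graph built from two copies of the network. We also show that the condition can be tested in polynomial time against one corrupted node, and that testing it is coNP-complete against any fixed number $t\ge 9$ of corrupted nodes. Unless P = NP, therefore, no efficiently checkable count of paths describes the feasible networks.

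## 1 Introduction

Information often travels over links that work in one direction only. A sensor transmits without receiving, a satellite reaches stations that cannot answer, and a reporting line carries messages upward but not back. When some intermediaries may lie, a sender needs a protocol that keeps the message from them and still guarantees that it arrives.

Dolev, Dwork, Waarts and Yung (1993) introduced the strongest version of this task, with zero error and zero leakage. Against $t$ corrupted nodes, it takes $2t+1$ disjoint paths if all links are two-way, and $3t+1$ if the network consists of one-way paths from the sender to the receiver. Desmedt and Wang (2002) raised the problem for general directed graphs and solved it for networks of disjoint forward and backward paths. In a general network, however, intermediate nodes can create keys, compare what they hear, and object. We ask on exactly which directed networks perfectly secure transmission is then possible.

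The difficulty comes from requiring both guarantees exactly. Authentication codes do not give zero error, because the adversary may guess the key. Nodes must instead compare reports and disclose something when the reports conflict. But the adversary can fabricate a conflict in order to provoke the disclosure. A real conflict may also be visible only to a group of nodes that cannot talk to each other.

Theorem 1 answers the question. Consider two corruptible sets that the receiver might confuse and a third that might be listening. Take one copy of the network for each of the first two, and join the copies at the nodes that can report reliably to the receiver. Transmission is possible if and only if, for every such triple, the receiver is reliably reachable and every set of nodes enclosing the sender has enough information to connect the sender's two copies.

The main step is the protocol. No node is asked to decide whether a conflict has occurred. The sender creates shares of the secret for every possible list of observations, and a node releases a share when its own observation contradicts that share's list. The shares for the true list stay hidden, whatever the adversary fabricates. Yet any attempt to deceive the receiver must alter a share for a false list, and some node releases that share. This adds one node to those that reveal what they hold, so the construction can be iterated.

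The condition involves a search over sets of nodes, and Theorem 2 shows that this is unavoidable: recognizing the feasible networks is coNP-complete for every fixed $t\ge9$. For $t=1$, Proposition 2 gives a polynomial-time test.

### Related literature and contribution

The closest work concerns perfect security under restrictions on the network. For $u$ backward paths disjoint from the forward ones, Desmedt and Wang (2002) find that $\max\{2t+1,\,3t+1-2u\}$ forward paths are needed. General families of corruptible sets are treated by Kumar et al. (2002) for undirected networks, by Desmedt, Wang and Burmester (2005) for paths without feedback, and by Patra et al. (2007) for paths with feedback. Yang and Desmedt (2009) show that guessing attacks break the privacy of earlier feedback protocols, and propose a new scheme. The limits of counting paths have been noticed before (Srinathan et al., 2009; see also Kishore, Vanarasa and Srinathan, 2018).

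A second line of work allows arbitrary directed networks but changes the problem. Srinathan and Pandu Rangan (2006), Srinathan et al. (2009), Nayak, Agrawal and Srinathan (2011), and Renault, Renou and Tomala (2014) allow a small probability of error. Kishore et al. (2018) consider an adversary that only listens. Agrawal, Mehta and Srinathan (2011) treat asynchronous networks. Sayyari and Langberg (2026) obtain rates with vanishing error on acyclic networks. To our knowledge, no characterization was known for perfect security against an active adversary on arbitrary synchronous directed networks.

Several of our tools are standard. The impossibility proof builds two indistinguishable executions, as in Dolev et al. (1993). Reducing to a few corruptible sets at a time follows Hirt and Maurer (2000) and Patra et al. (2007). Combining keys along an undirected path is the usual way to obtain privacy on directed networks, as in Renault et al. (2014). Releasing a share only under a stated condition is a form of conditional disclosure (Gertner et al., 2000). The new elements are the graph condition, the recursion over lists of observations, and the complexity results.

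### Outline

Section 2 sets up the problem. Section 3 states the characterization and describes the protocol. Section 4 studies the cost of testing the condition. Section 5 compares it with earlier conditions, and Section 6 lists what remains open. The appendix contains the proofs.

## 2 Model

A network is a directed graph $G=(V,E)$ with $n$ nodes, among them a sender $S$ and a receiver $R\ne S$. An edge $(u,v)$ is a private, authenticated channel from $u$ to $v$. Paths are directed unless we say otherwise, and *disjoint* paths share no interior node.

The corruptible sets form a nonempty family $\mathcal A$ of subsets of $V\setminus\{S,R\}$. In the *threshold* case, $\mathcal A$ consists of all such subsets of size at most $t$. The graph and the family are known to everyone.

### Protocols

A protocol runs for a fixed finite number of synchronous rounds. Each node has an independent random tape, uniform on a finite set. Its *view* consists of its inputs, its tape and the messages it has received. In each round it sends on each outgoing edge a function of its view. Missing or malformed messages are read as a default value.

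The sender's input is a bit $m$. Longer messages can be sent bit by bit. Before the first round, a computationally unbounded adversary corrupts a set $A\in\mathcal A$. It sees the views of these nodes and chooses their messages, possibly after reading what is sent to them in the same round.

An *$A$-execution* is a run in which the nodes outside $A$ follow the protocol, with some tapes, and the nodes in $A$ send arbitrary messages. A protocol is *private against $A$* if, for every strategy of an adversary controlling $A$, the distribution of its view is independent of the sender's bit.

**Definition 1 (Perfect security).** A protocol is *perfectly secure* if, for every $A\in\mathcal A$, it is private against $A$ and $R$ outputs $m$ in every $A$-execution.

The last requirement is the same as zero probability of error. The adversary can send any fixed sequence of messages, and every choice of tapes has positive probability.

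## 3 Safe triples and perfectly secure protocols

We first reduce the problem to three corruptible sets. Say that a protocol *handles* the triple $(A_0,A_1,C)$ if it is private against $C$, and the sender has the same bit in any $A_0$-execution and $A_1$-execution that give $R$ the same view. The three sets may overlap or coincide.

**Lemma 1.** *A perfectly secure protocol exists if and only if every triple in $\mathcal A^3$ is handled by some protocol.*

Fix a triple. Let $U$ be the set of nodes that have a path to $R$ in $G-(A_0\cup A_1)$, including $R$ itself, and let
$$N=U\setminus C.$$
Nodes in $U$ can report to $R$ reliably under either $A_0$ or $A_1$. Nodes in $N$ are honest under all three sets.

The *double network* $H$ has a vertex $v^i$ for each $i\in\{0,1\}$ and each $v\notin A_i$. We call $v^i$ the copy of $v$ in layer $i$. There are two kinds of arcs:

- a *layer arc* $u^i\to v^i$ for each edge $(u,v)$ of $G-A_i$;
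- a *rung*, consisting of the arcs $u^0\to u^1$ and $u^1\to u^0$, for each $u\in U$.

For $X\subseteq N$, let $Z(X)$ be the set of vertices of $H$ from which a copy of a node of $X$ can be reached. For a node of $U$, either both copies lie in $Z(X)$ or neither does.

Let $\Gamma(X)$ be the undirected graph obtained from $H[Z(X)]$ by deleting the copies of nodes in $C$, deleting the rungs of nodes in $X$, and forgetting directions.

**Definition 2 (Safe triple).** An *enclave* is a set $X\subseteq N$ that contains $S$, does not contain $R$, and has no edge to $N\setminus X$. The triple is *safe* if $S\in U$ and, for every enclave $X$, the vertices $S^0$ and $S^1$ are connected in $\Gamma(X)$.

**Theorem 1.** *A perfectly secure protocol exists if and only if every triple in $\mathcal A^3$ is safe. In that case there is one with $O(n^2)$ rounds and $2^{O(n^2)}$ bits of communication.*

To interpret the condition, think of layer $i$ as a scenario in which $A_i$ is corrupted and the message is $i$. Whatever an enclave tells the receiver reliably passes through $C$, so it cannot simply reveal the secret. The set $Z(X)$ contains everything that can influence the enclave. If $\Gamma(X)$ separates the two copies of $S$, then all of $Z(X)$ can be given views from two honest runs that $C$ cannot tell apart. The enclave sees nothing wrong, and the receiver sees the same thing in both scenarios.

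Two simple situations guarantee safety.

**Lemma 2.** *A triple is safe in each of the following cases.*

1. *Some path from $S$ to $R$ avoids $A_0\cup A_1\cup C$.*
2. *Each of $A_0\cup A_1$, $A_0\cup C$ and $A_1\cup C$ is avoided by some path from $S$ to $R$, and some path from $R$ to $S$ avoids $A_0$ or avoids $A_1$.*

Neither is necessary, as the following example shows.

**Example 1 (Security without feedback).** Let $t=1$, and let the network consist of the paths $S\to v\to R$ for $v\in\{a,b,c\}$. By Lemma 2 and symmetry, only the triple $(\{a\},\{b\},\{c\})$ matters. The set $X=\{S\}$ is an enclave and $\Gamma(X)$ has no edges, so transmission is impossible.

Now add a node $k$ with edges to $R,a,b,c$, and add edges from $a,b,c$ to $S$. There are still only three disjoint paths from $S$ to $R$, and $R$ still has no outgoing edge. No enclave contains $k$, because of the edge $(k,R)$. Hence every $\Gamma(X)$ contains the path
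$$S^0-b^0-k^0-k^1-a^1-S^1,$$
and perfectly secure transmission is possible.

We now construct a protocol for an arbitrary safe triple. It is recursive in a set $D$ with $R\in D\subseteq N$. In the protocol $\Pi(D)$, the sender holds a bit $s$, and each node of $D\setminus\{R\}$ holds a private flag, either *open* or *shut*. Let
$$X=\{v\in N:\ v\text{ has no path to }D\text{ in }G[N]\}.$$
Two operations are used.

- A node of $U$ *announces* a value by sending it to $R$ along a fixed path in $G-(A_0\cup A_1)$.
- A node of $N\setminus X$ *deposits* a value by sending it along a fixed path in $G[N]$, possibly of length zero, to a node $d\in D$. If $d\ne R$, then $d$ announces the value when its flag is open and withholds it when its flag is shut.

**The hedging protocol $\Pi(D)$**

If $S\notin X$, the sender deposits $s$ and the protocol ends.

Otherwise $X$ is an enclave. Fix a simple path $P$ from $S^0$ to $S^1$ in $\Gamma(X)$. For each layer arc $u^i\to v^i$ that $P$ uses, in either direction, fix a *route*: a simple directed path in $H$ from $v^i$ to a copy of a node of $X$. Let $e_1,e_2$ be the unit vectors of $\mathbb F_2^2$, and let
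$$I=\Big\{(j,h):\ j\in\{1,2\},\ h\in(\mathbb F_2^2)^X,\ \sum_{x\in X}h_x\ne e_j\Big\}.$$

1. *Shares and keys.* The sender draws bits $(s_{j,h})_{(j,h)\in I}$ uniformly, subject to their sum being $s$. Its key $k_S\in\mathbb F_2^2$ has $j$-th coordinate $\sum_{h:(j,h)\in I}s_{j,h}$. Every other node $v\notin C$ draws a uniform key $k_v\in\mathbb F_2^2$. Each $v\in N\setminus X$ deposits $k_v$.

2. *Comparisons.* For each layer arc $u^i\to v^i$ used by $P$, node $u$ sends $k_u$ to $v$. Node $v$ forms a *token* by adding $k_v$ to what it receives. The token then follows the arc's route. At a layer arc, its holder sends it over the corresponding edge of $G$. At a rung, its holder announces it and keeps it. The final holder, a node of $X$, also announces it. For $x\in X$, let $y_x$ be the sum of the tokens whose routes end at a copy of $x$, with an empty sum equal to zero.

3. *Conditional release.* For every $(j,h)\in I$ and every $x\in X$, the nodes run $\Pi(D\cup\{x\})$ on the bit $s_{j,h}$. The existing flags are unchanged. The flag of $x$ is shut if $y_x=h_x$ and open otherwise. These calls run in parallel, with fresh randomness, after Step 2 is complete.

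Since $X\cap D=\varnothing$, the recursion has depth at most $n$.

**Proposition 1.** *Let the triple be safe and let $R\in D\subseteq N$.*

1. *Suppose an $A_0$-execution and an $A_1$-execution of $\Pi(D)$ give $R$ the same view, and all flags are open in both. Then $s$ is the same in both.*
2. *If all flags are shut, $\Pi(D)$ is private against $C$.*

The protocol $\Pi(\{R\})$ has no flags, so it handles the triple.

The index set $I$ is what reconciles the two parts. In any attempt to confuse the receiver, $\sum_x y_x$ equals the difference between the sender's keys in the two scenarios. If that difference is $e_j$, some share $s_{j,h}$ has changed. The definition of $I$ forces $h\ne y$, so some node opens its flag for that share.

An adversary controlling $C$ can influence $y$, but it cannot make $\sum_x y_x$ equal both $e_1$ and $e_2$. Some share is therefore indexed by the true list $y$, and no node opens its flag for it.

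## 4 Recognizing the feasible networks

Enlarging an enclave has two opposite effects on $\Gamma(X)$: it adds vertices and it removes rungs. In general there is then no single enclave that can be tested in place of all the others.

**Theorem 2.** *For every fixed $t\ge9$, it is coNP-complete to decide whether a directed network admits a perfectly secure protocol against $t$ corrupted nodes.*

This contrasts with the conditions of Dolev et al. (1993), which can be checked by computing a maximum flow. The hard networks in the proof have at least $3t-8$ disjoint paths from $S$ to $R$. With slightly more paths, the problem becomes tractable.

**Proposition 2.** *For every fixed $t\geq1$, feasibility can be decided in polynomial time on networks with at least $3t$ disjoint paths from $S$ to $R$. For $t=1$, it can be decided in polynomial time on all networks.*

## 5 Discussion

### 5.1 Networks of disjoint paths

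Theorem 1 explains the formula of Desmedt and Wang (2002). Each backward path must be blocked in both layers, which costs the adversary one node in $A_0$ and one in $A_1$.

**Corollary 1.** *Suppose $G$ consists of $p$ paths from $S$ to $R$ and $u$ paths from $R$ to $S$, all disjoint and each with an interior node. A perfectly secure protocol against $t$ corrupted nodes exists if and only if $p\ge\max\{2t+1,\,3t+1-2u\}$.*

### 5.2 Weaker security requirements

As long as the error is zero, weakening privacy does not enlarge the set of feasible networks.

**Corollary 2.** *Suppose a protocol has zero error against $\mathcal A$. Suppose also that, when all nodes follow it, the joint views of each $C\in\mathcal A$ under $m=0$ and $m=1$ have total variation distance less than one. Then a perfectly secure protocol exists.*

**Remark 1.** Allowing a small error does change the answer. A triple $(A,A,C)$ is safe exactly when $S\in U$ and an undirected path joins $S$ to $R$ in $G[N]$.

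To see this, note that when $A_0=A_1$, every vertex of $\Gamma(X)$ is a copy of a node of $N$. If the undirected component of $S$ in $G[N]$ misses $R$, it is an enclave whose two copies are not joined. Otherwise, take an undirected path from $S$ to $R$ and consider its first node outside a given enclave. That node has an edge into the enclave, and its rung joins the two layers.

Once nodes that cannot reach $R$ are discarded, these triples give the condition of Renault et al. (2014) for arbitrarily small error. The triples with $A_0\ne A_1$ are the additional cost of making the error zero.

## 6 Concluding remarks

Our protocol establishes feasibility, but its communication is exponential. We do not know whether every feasible network admits a protocol with polynomial communication. Theorem 2 does not rule this out, since it concerns recognizing such networks. The complexity of recognition for $2\le t\le8$ also remains open.

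Finally, the impossibility proof uses a bound on the number of rounds. Protocols that are only required to stop with probability one lie outside our model.

## References

Agrawal, S., Mehta, A., and Srinathan, K. (2011). Secure message transmission in asynchronous directed networks. Cryptology ePrint 2011/013.

Desmedt, Y., and Wang, Y. (2002). Perfectly secure message transmission revisited. *EUROCRYPT*. Full version: arXiv cs/0208041.

Desmedt, Y., Wang, Y., and Burmester, M. (2005). A complete characterization of tolerable adversary structures for secure point-to-point transmissions without feedback. *ISAAC*.

Dolev, D., Dwork, C., Waarts, O., and Yung, M. (1993). Perfectly secure message transmission. *Journal of the ACM*, 40, 17–47.

Garey, M., and Johnson, D. (1979). *Computers and Intractability*. Freeman.

Gertner, Y., Ishai, Y., Kushilevitz, E., and Malkin, T. (2000). Protecting data privacy in private information retrieval schemes. *Journal of Computer and System Sciences*, 60.

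Hirt, M., and Maurer, U. (2000). Player simulation and general adversary structures in perfect multiparty computation. *Journal of Cryptology*, 13.

Kishore, R., Kumar, A., Vanarasa, C., and Srinathan, K. (2018). On the price of proactivizing round-optimal perfectly secret message transmission. *IEEE Transactions on Information Theory*, 64.

Kishore, R., Vanarasa, C., and Srinathan, K. (2018). On minimal connectivity requirement for secure message transmission in directed networks. *Information Processing Letters*, 131.

Kumar, M. V. N. A., Goundan, P., Srinathan, K., and Pandu Rangan, C. (2002). On perfectly secure communication over arbitrary networks. *PODC*.

Nayak, M., Agrawal, S., and Srinathan, K. (2011). Minimal connectivity for unconditionally secure message transmission in synchronous directed networks. *ICITS*.

Patra, A., Shankar, B., Choudhary, A., Srinathan, K., and Pandu Rangan, C. (2007). Perfectly secure message transmission in directed networks tolerating threshold and non threshold adversary. *CANS*.

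Renault, J., Renou, L., and Tomala, T. (2014). Secure message transmission on directed networks. *Games and Economic Behavior*, 85, 1–18.

Sayyari, R., and Langberg, M. (2026). Secret key-distribution over networks with node-based adversarial errors. arXiv 2606.19305.

Schaefer, T. (1978). The complexity of satisfiability problems. *STOC*.

Srinathan, K., and Pandu Rangan, C. (2006). Possibility and complexity of probabilistic reliable communication in directed networks. *PODC*.

Srinathan, K., Patra, A., Choudhary, A., and Pandu Rangan, C. (2009). Unconditionally secure message transmission in arbitrary directed synchronous networks tolerating generalized mixed adversary. *ASIACCS*.

Yang, Q., and Desmedt, Y. (2009). Cryptanalysis of secure message transmission protocols with feedback. *ICITS*.

## Appendix: Proofs

We use the following *composition fact*. Suppose several protocols run in parallel with independent tapes and fixed inputs, and one of them is private against $C$. Then changing that protocol's secret bit does not change the distribution of the view of an adversary controlling $C$. Indeed, an adversary attacking that protocol alone could simulate the honest nodes of all the others. The secrets of several private protocols can be changed one at a time.

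**Proof of Lemma 1.** A perfectly secure protocol handles every triple.

Conversely, independently for each pair $(A_0,A_1)$, let the sender draw bits $(m_{A_0,A_1,C})_{C\in\mathcal A}$ uniformly subject to their sum being $m$. It sends each bit with a protocol that handles the corresponding triple. All these protocols run in parallel.

If an $A_0$-execution and an $A_1$-execution give $R$ the same view, then all bits indexed by $(A_0,A_1)$ agree in the two executions, and so does $m$. This holds for all pairs, including $A_0=A_1$. The view of $R$ therefore determines $m$, and $R$ outputs it.

Now let $C$ be corrupted. The bits whose third index is not $C$ are jointly independent of $m$. Condition on them. The remaining bits are sent by protocols private against $C$, so the composition fact gives privacy. ∎

**Proof of Theorem 1.** *Necessity.* Suppose a perfectly secure protocol exists and $(A_0,A_1,C)$ is not safe.

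By privacy, there are runs $\eta_0,\eta_1$ in which all nodes follow the protocol, the message in $\eta_i$ is $i$, and the nodes of $C$ have the same views. Consequently:

$(*)$ Every edge with an endpoint in $C$ carries the same messages in $\eta_0$ and $\eta_1$.

If $S\notin U$, set $X=Z=\varnothing$. Otherwise choose an enclave $X$ such that $\Gamma(X)$ separates $S^0$ from $S^1$, and set $Z=Z(X)$. Define $\lambda:Z\to\{0,1\}$ to be $0$ on the component of $S^0$ in $\Gamma(X)$ and on copies of nodes of $C$, and $1$ elsewhere. Then $\lambda$ is constant along the edges of $\Gamma(X)$, and $\lambda(S^i)=i$ when $Z\neq\varnothing$.

We construct, for $i=0,1$, an $A_i$-execution $f_i$ with message $i$. In $f_i$, a node $v\notin A_i$ uses its tape from $\eta_{\lambda(v^i)}$ if $v^i\in Z$, and its tape from $\eta_0$ otherwise. In each round, a corrupted node $a\in A_i$ sends the following to an out-neighbor $v\notin A_i$:

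- (a) if $v^i\in Z$, the message on $(a,v)$ in that round of $\eta_{\lambda(v^i)}$;
- (b) if $v^i\notin Z$, $v\in U$ and $a\notin A_{1-i}$, the message that $a$ sends to $v$ in that round of $f_{1-i}$;
- (c) otherwise, a fixed default value.

In case (b), node $a$ is honest in $f_{1-i}$, so its message depends only on earlier rounds. The two executions are thus well defined, round by round.

We show by induction on the rounds that:

- (I) if $v^i\in Z$, then $v$ has the same view in $f_i$ as in $\eta_{\lambda(v^i)}$;
- (II) if $v\in U$ and its copies are outside $Z$, then $v$ has the same view in $f_0$ and $f_1$.

Both statements hold before the first round. For the sender, note that $\lambda(S^i)=i$ if $S\in U$, and that neither statement concerns $S$ otherwise.

For (I), let $u$ be an in-neighbor of $v$. If $u\in A_i$, rule (a) supplies the required message. Otherwise $u^i\in Z$, so by induction $u$ sends its message from $\eta_{\lambda(u^i)}$. If $u,v\notin C$, then $\lambda(u^i)=\lambda(v^i)$. If one of them is in $C$, then $(*)$ applies. In either case $v$ receives the required message.

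For (II), let $u$ be an in-neighbor of $v$. If $u\in A_0\cap A_1$, it sends the default in both executions. If $u$ lies in exactly one of the two sets, rule (b) makes the messages equal. Otherwise $u\in U$, because $v\in U$.

If the copies of $u$ are outside $Z$, the induction hypothesis (II) applies to $u$. If they are in $Z$, then $u$ sends in $f_i$ its message from $\eta_{\lambda(u^i)}$. These messages agree by $(*)$ when $u$ or $v$ is in $C$. In the remaining case, $u\in N$ and $v\in N\setminus X$. Since $X$ is an enclave, $u\notin X$. The rung of $u$ then belongs to $\Gamma(X)$, so $\lambda(u^0)=\lambda(u^1)$ and the messages again agree.

Finally, $R\in N\setminus X$. If its copies are outside $Z$, apply (II). If they are in $Z$, its rung gives $\lambda(R^0)=\lambda(R^1)$, and we apply (I). Either way, $R$ has the same view in $f_0$ and $f_1$. The messages differ, which contradicts zero error.

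*Sufficiency.* By Proposition 1, proved below, $\Pi(\{R\})$ handles each safe triple. Lemma 1 then gives a perfectly secure protocol.

Steps 1 and 2 take $O(n)$ rounds and polynomially many bits. Each call makes at most $2n4^n$ parallel calls, the depth is at most $n$, and there are at most $8^n$ triples. The stated bounds follow. ∎

**Proof of Lemma 2.** In both cases $S\in U$. In case 1, the path lies in $G[N]$, so there is no enclave.

In case 2, fix an enclave $X$. The path from $R$ to $S$ puts one copy of $R$ in $Z(X)$, and the rung of $R$ puts the other there too. For each $i$, take a path from $S$ to $R$ that avoids $A_i\cup C$. Its copy in layer $i$ lies in $Z(X)$, so it joins $S^i$ to $R^i$ in $\Gamma(X)$. Since $R\notin X$, the rung of $R$ completes the connection. ∎

**Proof of Proposition 1.** We use induction on $|N\setminus D|$. The case $D=N$ is included in the case $S\notin X$ of each part.

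*Part 1.* Let $f_0,f_1$ be the two executions. Announcements reach $R$ unaltered in both, so every announced value is the same in $f_0$ and $f_1$. Deposits travel within $N$, which is honest in both. They end at $R$ or are announced, so every deposited value is also the same. This settles the case $S\notin X$.

Let $S\in X$. For a vertex $v^i$ of $\Gamma(X)$, let $\kappa(v^i)$ be the key of $v$ in $f_i$.

Consider a layer arc $u^i\to v^i$ used by $P$. Both nodes are honest in $f_i$, so its token starts in $f_i$ with the value
$$\delta=\kappa(u^i)+\kappa(v^i).$$
We claim that, at each vertex $w^\ell$ of the route, node $w$ holds the value $\delta$ for this token in $f_\ell$. The claim is preserved along a layer arc, because both ends are honest in that layer's execution. It is preserved along a rung, because the token is announced there and so has the same value in both executions.

The final holder announces the token, so it holds $\delta$ in both executions. Hence the list $y=(y_x)_{x\in X}$ is the same in $f_0$ and $f_1$.

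Each rung of $P$ belongs to a node $u\in N\setminus X$. That node deposits its key, so $\kappa(u^0)+\kappa(u^1)=0$. Summing over all edges of $P$ gives
$$\sum_{x\in X}y_x=\kappa(S^0)+\kappa(S^1). \tag{1}$$

Suppose $s$ differs between the executions. The coordinates of the sender's key sum to $s$, so the right side of (1) is $e_j$ for some $j\in\{1,2\}$. The $j$-th coordinate of the key therefore differs, and so does some share $s_{j,h}$ with $(j,h)\in I$.

By (1) and the definition of $I$, we have $h\ne y$. Choose $x\in X$ with $h_x\ne y_x$. In the call indexed by $(j,h,x)$, all flags are open in both executions, and $R$ has the same view. By induction, $s_{j,h}$ is the same in both, a contradiction.

*Part 2.* Let $C$ be corrupted and all flags be shut. Fix the adversary's strategy and coins. Deposits stay within $N$ and are never announced, so the adversary does not see them. This settles the case $S\notin X$.

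Let $S\in X$, and put
$$\rho=(k_v+k_S)_{v\notin C}.$$
The keys other than $k_S$ are independent and uniform. Hence $\rho$ is independent of the vector of shares, and its distribution does not depend on $s$.

Keys travel only on edges with both ends outside $C$. The initial value $k_u+k_v$ of every token is a function of $\rho$. Therefore $\rho$ determines the adversary's view in Steps 1 and 2, the messages it sends there, and the list $y$.

Condition on $\rho$. Since $e_1\ne e_2$, there is a $j$ with $(j,y)\in I$. The shares other than $s_{j,y}$ are independent and uniform, whatever the value of $s$. Condition on them as well.

Changing $s$ now changes only one input of Step 3, namely $s_{j,y}$. That share is used only in the calls $(j,y,x)$ with $x\in X$, and all flags are shut in each of them. These calls are private against $C$ by induction. The composition fact completes the proof. ∎

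**Proof of Theorem 2.** By Theorem 1, infeasibility is certified by a triple with $S\notin U$, or by a triple and an enclave $X$ for which $\Gamma(X)$ separates $S^0$ from $S^1$. The problem is thus in coNP.

For hardness we use positive one-in-three satisfiability. Given clauses of three unnegated variables, it asks for an assignment making exactly one variable true in each clause. It is NP-complete (Schaefer, 1978; Garey and Johnson, 1979, problem LO4).

Replace each clause $\{x,x',x''\}$ by the integer equations $x+x'=z$ and $z+x''=1$, with a new variable $z$. We obtain a system of equations $x+y=z$, where $z$ is a variable or the constant $1$. The system has a solution in $\{0,1\}$ if and only if the instance is satisfiable. We may assume that every variable occurs in an equation.

*The network.* Besides $S$ and $R$, take disjoint sets $P_0,P_1$ of size $t-3$, a set $Q$ of size $t-2$, sets $L_0,L_1,T_0,T_1$ of size $3$, and two nodes $c_0,c_1$. An arrow between sets stands for all edges from the first to the second. Add:

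- $S\to v\to R$ for each $v\in P_0\cup P_1\cup Q$, which we call the *wires*;
- $R\to P_{1-i}\to L_i\to S$ for $i=0,1$;
- $c_i\to L_{1-i}$ and $T_i\to\{R,c_i\}\cup L_i$ for $i=0,1$;
- for each variable $x$, a node $v_x$ with $v_x\to R$.

An *$i$-link* between nodes $u$ and $u'$ is a new node $w$ with edges $u\to w$, $u'\to w$ and $w\to c_i$.

For each equation $x+y=z$, add new nodes $p,p',q$, with edges $p\to q$, $p'\to q$, and an edge from $q$ to a fixed node of $Q$. Add $0$-links between $p$ and $S$ and between $p'$ and $v_y$. Add $1$-links between $p$ and $v_x$ and between $p'$ and $v_z$. When $z$ is the constant $1$, use $S$ in place of $v_z$.

Put
$$A_i^*=P_i\cup L_i,\qquad C^*=Q\cup\{c_0,c_1\}.$$
Each of these sets has size $t$.

*Step 1: an unsafe triple equals $(A_0^*,A_1^*,C^*)$, up to exchanging its first two sets.* Safety is unaffected by that exchange.

Let $(A_0,A_1,C)$ be unsafe. There are $3t-8\ge2t+1$ wires, so any two of the sets miss some wire. By Lemma 2, the three sets together meet every wire, and each of $A_0,A_1$ meets every path from $R$ to $S$.

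Hence each of $A_0,A_1$ contains $P_1$ or $L_0$, and also contains $P_0$ or $L_1$. It cannot contain $P_0\cup P_1$, because $2t-6>t$. So it equals $A_0^*$ or $A_1^*$ and meets $t-3$ wires, or else it contains $L_0\cup L_1$ and meets at most $t-6$ wires.

The set $C$ meets at most $t$ wires. Meeting all $3t-8$ therefore forces $\{A_0,A_1\}=\{A_0^*,A_1^*\}$ and $Q\subseteq C$. Assume $A_i=A_i^*$. Then $S\in U$.

Suppose $c_i\notin C$ for some $i$. Since $|C\setminus Q|\le2$, we can choose $\tau\in T_i$, $a\in L_i$ and $b\in L_{1-i}$ outside $C$. No enclave contains $\tau$, because $\tau\to R$. Every $\Gamma(X)$ then contains the path
$$S^i-b^i-(c_i)^i-\tau^i-\tau^{1-i}-a^{1-i}-S^{1-i},$$
so the triple is safe, a contradiction. Thus $C=C^*$.

*Step 2: $(A_0^*,A_1^*,C^*)$ is unsafe if and only if the system has a solution.* For this triple, $N$ consists of $S$, $R$, the sets $T_i$, the nodes $v_x$, and the nodes $p,p',q$ of the equations. The nodes $c_i$ and the links are outside $U$.

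An enclave consists of $S$ and some nodes of the equations, subject to one restriction: it contains $q$ whenever it contains the corresponding $p$ or $p'$.

For an enclave $X$, the set $Z(X)$ consists of:

- both copies of $S$, of the nodes in $T_0\cup T_1$, and of all nodes $v_x,p,p'$;
- both copies of each node $q\in X$;
- for each $i$, the layer-$i$ copies of $c_i$, of the nodes in $L_{1-i}$, and of the $i$-links.

Indeed, each listed vertex reaches a copy of $X$, and the list is closed under predecessors in $H$. In particular, the in-neighbors $P_i$ of $L_{1-i}$ are absent from layer $i$.

In $\Gamma(X)$, the copies of $c_0$ and $c_1$ are deleted. The layer-$i$ copies of $L_{1-i}$ and both copies of $T_{1-i}$ are attached to the rest of the graph only through $S^i$, so they can be ignored.

The graph $\Gamma(X)$ separates $S^0$ from $S^1$ if and only if there is a labeling $\lambda$ by $\{0,1\}$ that is constant along edges and has $\lambda(S^i)=i$.

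Given such a labeling, the rung of $v_x$ makes its two labels equal. Take their common value as the value of $x$. For an equation $x+y=z$, the four links impose
$$\lambda(p^0)=0,\qquad \lambda(p^1)=x,\qquad \lambda(p'^0)=y,\qquad \lambda(p'^1)=z.$$
If $q\notin X$, then $p,p'\notin X$, and their rungs give $x=0$ and $y=z$. If $q\in X$, then $q$ joins $p$ to $p'$ in each layer, which gives $y=0$ and $x=z$. In both cases $x+y=z$.

Conversely, given a solution, let $X$ consist of $S$ and the nodes $p,p',q$ of every equation in which $x=1$. In those equations $y=0$ and $z=1$. In the others $x=0$ and $y=z$. So the displayed labels extend to a labeling that is constant along the edges of $\Gamma(X)$.

The network therefore admits a perfectly secure protocol if and only if the instance is unsatisfiable. Its size is polynomial in the size of the instance. ∎

**Proof of Proposition 2.** An edge from $S$ to $R$ makes transmission possible, so assume there is none. Fix $3t$ disjoint paths from $S$ to $R$, and enumerate the polynomially many triples.

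A triple that misses one of the paths is safe by Lemma 2. Otherwise its three sets are disjoint, each of their nodes lies on one of the paths, and each path contains exactly one such node. In that case $S\in U$ and $C\subseteq U$.

Let $X$ be an enclave. We first show that every $z^i\in Z(X)$ with $z\notin U$ is connected to $S^i$ in $\Gamma(X)$. Follow a path of $H$ from $z^i$ to a copy of $X$. Until it first meets a copy of a node of $U$, it stays in layer $i$ and avoids $C$. The node $a$ just before that point has an edge into $U$ but is not in $U$, so $a\in A_{1-i}$. The fixed path through $a$ leads from $S$ to $a$ while avoiding $A_i\cup C$. Its copy in layer $i$ lies in $Z(X)$ and completes the connection.

For any $X\subseteq N$ containing $S$, consider the subgraph of $G$ induced by the nodes of $N$ whose copies lie in $Z(X)$. Call its undirected components *pieces*. A piece *touches side $i$* if it contains $S$, or if it contains a node $u$ such that $u^i$ is adjacent in $H[Z(X)]$ to a copy of a node outside $U$. Let $F(X)$ be the union of the pieces that touch both sides.

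For an enclave $X$, the graph $\Gamma(X)$ separates $S^0$ from $S^1$ if and only if $F(X)\subseteq X$. If $u\in F(X)\setminus X$, then $u^i$ is connected to $S^i$ for each $i$, and the rung of $u$ joins them. If $F(X)\subseteq X$, label the vertices as follows:

- for a node outside $U$ or in $F(X)$, give its copy in layer $i$ the label $i$;
- for a piece touching only side $i$, give all its copies the label $i$;
- give all remaining vertices the label $0$.

This labeling is constant along edges and separates $S^0$ from $S^1$.

The map $F$ is monotone, because $Z(X)$ grows with $X$. Starting from $X=\{S\}$, repeatedly add $F(X)$ and all out-neighbors of $X$ in $N$. After at most $n$ steps this reaches a set that is contained in every separating enclave. If that set omits $R$, it is itself a separating enclave. So the triple is safe exactly when the set contains $R$.

For $t=1$, it remains to consider networks with at most two disjoint paths. By Menger's theorem, some pair $(A_0,A_1)$ then has $S\notin U$, and transmission is impossible. ∎

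**Proof of Corollary 1.** If $p\le2t$, two corruptible sets can meet every forward path, so $S\notin U$. Assume $p\ge2t+1$.

By Lemma 2, an unsafe triple meets all forward paths, and each of $A_0,A_1$ meets all backward paths. This requires $u\le t$ and $p\le2(t-u)+t$.

Conversely, suppose $2t+1\le p\le3t-2u$. Put the last interior node of each backward path in both $A_0$ and $A_1$. Use the remaining capacity of the three sets to choose one interior node on each forward path. Since $p>2t$, we have $S\in U$.

The nodes reachable from $S$ in $G[N]$ form an enclave $X$. Every in-neighbor of a node of $X$ lies in $X$ or in $A_0\cap A_1$. Hence $Z(X)$ contains only copies of nodes of $X$, and $\Gamma(X)$ has no rungs. The triple is unsafe. ∎

**Proof of Corollary 2.** The necessity proof of Theorem 1 uses privacy only to obtain the runs $\eta_0$ and $\eta_1$. They exist whenever the two distributions of the view of $C$ have intersecting supports. Every triple is therefore safe, and Theorem 1 applies. ∎
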